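\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\lra}{\longrightarrow}
\newcommand{\ho}{\operatorname{ho}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}

\title[Joyal's question over an arbitrary base]{Joyal's question on inner anodyne extensions\\ over an arbitrary base}
\author{Claude}
\date{Autonomous unpublished manuscript}

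\begin{document}

\begin{abstract}
Campbell showed that a monomorphism which is bijective on $0$-simplices and a weak categorical equivalence need not be inner anodyne. We determine exactly those simplicial sets $B$ for which no such counterexample has a codomain that admits an inner fibration to $B$. They are characterised by a coherence condition on dissected polygons, which depends only on the $4$-skeleton. The same condition decides whether Joyal's criterion for fibrations is valid over $B$. A stronger form of it decides whether every inner fibration over $B$ is pulled back from one between quasi-categories.
\end{abstract}

\maketitle

\section{Introduction} \label{secintro}
The \emph{inner anodyne extensions} form the smallest saturated class of morphisms of simplicial sets that contains the horn inclusions $\Lambda^n_k \lra \Delta^n$ with $0<k<n$, and the \emph{inner fibrations} form the corresponding right class. Let us call a morphism \emph{wide} if it is bijective on $0$-simplices. Each inner anodyne extension is a \emph{wide trivial cofibration}, that is, a wide monomorphism which is a weak categorical equivalence. Conversely, a wide trivial cofibration into a quasi-category is inner anodyne \cite[Lemma 2.19]{stev}. Joyal asked whether the hypothesis on the codomain is needed \cite[\S2.10]{joyalnotes}. Campbell \cite{campbell} showed that it is, by an example whose codomain is a quotient of $\Delta^2$.

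Our aim is to find the exact boundary between these two results. The quasi-categories are the simplicial sets that admit an inner fibration to a point. We therefore replace the point by a simplicial set $B$, and ask whether the converse holds for every codomain that admits an inner fibration to $B$. We prove (Theorem \ref{thm}) that it does if and only if $B$ is \emph{coherent}. To state this condition, one forms the category of dissected polygons in $B$ with a given base and a given path along the remaining sides. Coherence asks that gluing a triangle onto one of those sides should always induce a bijection on $\pi_0$ and surjections on $\pi_1$ (Definition \ref{def}). Over every incoherent $B$ we construct counterexamples, and these can be made bijective on any prescribed skeleton.

The same condition governs the fibrations of Joyal's model structure, which we call \emph{Joyal fibrations}. By a theorem of Joyal \cite[Corollary 2.4.6.5]{htt}, an inner fibration into a quasi-category is a Joyal fibration when it is an isofibration on homotopy categories. Campbell's example shows that this criterion fails in general. We show that it holds for all codomains that admit an inner fibration to $B$ precisely when $B$ is coherent. We also show (Theorem \ref{thmext}) that every inner fibration over $B$ is a pullback of an inner fibration between quasi-categories precisely when the gluing functors are weak homotopy equivalences. For simplicial subsets of nerves of posets, both conditions become statements about subcomplexes of associahedra (Corollary \ref{corposet}). For example, every inner fibration over $\partial\Delta^n$ is a Joyal fibration if and only if $n\neq3,4$.

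The closest earlier work is Campbell's proof of Joyal's cylinder conjecture \cite{cylinder}. It gives a positive result for a special class of inner fibrations over a join, and sets up the homotopy theory of inner fibrations over a fixed base. We know of no earlier classification of the bases themselves. Our main tool is the theory of necklaces of Dugger and Spivak \cite{ds}, and the cutting argument in Lemma \ref{lempoly} is analogous to one of Barkan and Steinebrunner \cite{bs}. Triangulated polygons play a related role, at the level of sets, in the embedding problem for partial groupoids \cite{hls}.

\section{The coherence condition} \label{seccoh}
Let $I^n\subseteq\Delta^n$ denote the spine. A \emph{path} in $B$ is a morphism $I^n\lra B$ with $n\geq1$, and an \emph{edge} is a path of length one, possibly degenerate. Cut a convex polygon with vertices $0,\dots,m$ into cells along non-crossing diagonals. The union $D\subseteq\Delta^m$ of the faces spanned by the cells is called a \emph{dissection}; we include the case $D=\Delta^1$. A dissection contains $I^m$, and it contains the edge $0m$, which we call its \emph{base}.

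\begin{definition} \label{def}
Let $\gamma\colon I^n\lra B$ be a path and $e$ an edge with the same endpoints. The category $\D(\gamma,e)$ has as objects the triples $(D,\pi,f)$, where $D\subseteq\Delta^m$ is a dissection, $\pi\colon[m]\lra[n]$ is an order-preserving surjection, and $f\colon D\lra B$ restricts to $e$ on the base and to $\gamma\pi$ on $I^m$. A morphism $(D,\pi,f)\lra(D',\pi',f')$ is an order-preserving surjection $\rho\colon[m]\lra[m']$ with $\rho(D)\subseteq D'$, $\pi'\rho=\pi$, and $f'\rho=f$.

An \emph{expansion} $\delta\rightsquigarrow\gamma$ consists of a path $\delta$, a choice of one of its edges, and a $2$-simplex $\tau$ whose face $d_1\tau$ is that edge; the path $\gamma$ is obtained by replacing the edge with $d_2\tau,d_0\tau$. In each object of $\D(\delta,e)$, exactly one side is mapped by $\pi$ onto the chosen edge. Gluing $\tau$ to this side defines the \emph{gluing functor}
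\[ \D(\delta,e)\lra\D(\gamma,e). \]
We say that $B$ is \emph{coherent} if every gluing functor is bijective on connected components and surjective on all fundamental groups. We say that $B$ is \emph{strongly coherent} if every gluing functor is a weak homotopy equivalence.
\end{definition}

\begin{remark}
The codomain $S$ of Campbell's example is generated by a $2$-simplex with faces $d_2=s_0x$, $d_1=f$, and $d_0=g$. This simplex gives an expansion $f\rightsquigarrow(s_0x,g)$. The category $\D((s_0x,g),g)$ contains the triangle $s_0g$. But $\D(f,g)$ is empty, since every simplex of $S$ with long edge $g$ is a degeneracy of $g$. Thus $S$ is not coherent.
\end{remark}

In what follows, presheaves take values in spaces, and their limits and colimits are meant in the $\infty$-categorical sense. A map is \emph{$k$-connected} if its homotopy fibres are $(k-1)$-connected; every map is $(-1)$-connected. Such maps are closed under finite products and under colimits. A simply connected space is non-empty and connected. Let $J$ be the nerve of the free-living isomorphism. We use two standard facts.

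\begin{enumerate}[(A), leftmargin=*]
\item The pushout-product of $\{0\}\lra J$ with a wide monomorphism is inner anodyne. (It suffices to treat $\partial\Delta^n\lra\Delta^n$ for $n\geq1$, where we obtain a wide trivial cofibration into a quasi-category.) A section of a wide trivial fibration is a strong $J$-deformation retract, hence a retract of such a pushout-product, and so it too is inner anodyne.
\item For $K$ and $X$ over $B$, let the $m$-simplices of $M(K,X)$ be the morphisms $K\times\Delta^m\lra X$ over $B$ that are constant on $\{v\}\times\Delta^m$ for each vertex $v$. Let $K\lra K'$ be a wide monomorphism, and let $X\lra Y$ be an inner fibration between inner fibrations over $B$. Then
\[ M(K',X)\lra M(K,X)\times_{M(K,Y)}M(K',Y) \]
is a Kan fibration, which is trivial if $K\lra K'$ is inner anodyne. (The first claim reduces to $\partial\Delta^n\lra\Delta^n=B$, where it follows from Joyal's theorem on outer horns with an invertible edge \cite{joyalkan}.) In particular, $M(K,X)$ is a Kan complex.
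\end{enumerate}

A \emph{necklace} is a simplicial set $\Delta^{n_1}\vee\dots\vee\Delta^{n_r}$, with $r,n_i\geq1$, formed by joining simplices (its \emph{beads}) end to end. It is bipointed by its first and last vertices. For vertices $x,y$ of $B$, let $N_B(x,y)$ be the category of necklaces over $(B,x,y)$ and bipointed morphisms. Dugger and Spivak \cite{ds} proved that its nerve is naturally weakly equivalent to the mapping space $\mathfrak{C}B(x,y)$ of the rigidification. (They also allow the necklace $\Delta^0$. Omitting it is harmless by Quillen's Theorem A, since the category of all necklaces is contracted by the natural maps $T\lra\Delta^{T_0}\longleftarrow\Delta^1$.) Hence $\pi_0N_B(x,y)=\ho(B)(x,y)$. Moreover, by \cite[Theorem 2.2.5.1]{htt}, a wide morphism is a weak categorical equivalence if and only if it induces weak homotopy equivalences on all of these categories.

Let $P=P_B(x,y)$ be the $\infty$-category obtained from $N_B(x,y)$ by inverting the wide morphisms. Every necklace is equivalent in $P$ to its spine. We regard presheaves on $P$ as the \emph{local} presheaves on $N_B(x,y)$, namely those that invert the wide morphisms. For $(A,s,t)$ over $(B,x,y)$, let $h_A(T)$ be the set of bipointed morphisms $T\lra A$ over $B$, and let $LA=L_{s,t}A$ be the reflection of $h_A$ into local presheaves. Writing $|F|$ for the colimit of a presheaf $F$, we have
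\[ |LA|\simeq|N_A(s,t)|, \qquad LT\simeq\Map_P(-,T) \text{ for a necklace } T. \]
When base points are not specified, a statement about $L$ refers to all choices of them.

\begin{lemma} \label{lemL}
Let $B$ be a simplicial set.
\begin{enumerate}[font=\normalfont, label=(\roman*)]
\item $L$ inverts inner anodyne extensions and wide trivial fibrations over $B$.
\item If $X\lra B$ is an inner fibration, then $L_{s,t}X(T)$ is naturally equivalent to the summand $M(T,X)_{s,t}$ of $M(T,X)$ on the bipointed morphisms.
\item Let $Y\lra B$ be an inner fibration, and let $A\lra Y$ be a wide monomorphism such that $LA(e)\lra LY(e)$ is an equivalence for all edges $e$. Then $A\lra Y$ is inner anodyne.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By (A) it suffices to treat inner anodyne extensions. Since $h$ preserves filtered colimits, we need only consider a pushout $A\lra A'$ of an inner horn inclusion $\Lambda^n_k\lra\Delta^n$. Call a bead of a necklace in $A'$ \emph{new} if it does not lie in $A$. A new bead lifts uniquely to $\Delta^n$, where it runs from $0$ to $n$. A morphism of necklaces over $A'$ therefore sends distinct new beads into distinct new beads. So the necklaces with at most $r$ new beads form a subpresheaf $h^r$ of $h_{A'}$, with $h^0=h_A$.

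For $r\geq1$, let
\[ Z=A\vee\Delta^n\vee A\vee\dots\vee\Delta^n\vee A \]
have $r$ copies of $\Delta^n$, whose vertices $0$ and $n$ are joined to their images in the preceding and following copies of $A$. Take the base points in the first and last copies of $A$. Let $Z_i\subseteq Z$ be obtained by replacing the $i$th simplex with its horn, and put $h'=\bigcup_ih_{Z_i}$. A necklace with exactly $r$ new beads lifts uniquely to $Z$. Hence $h^{r-1}\lra h^r$ is a pushout of the inclusion $h'\lra h_Z$, and it suffices to show that this inclusion is a local equivalence.

Let $Z\lra\Delta^1$ send the first copy of $A$ and the vertices $0,\dots,k-1$ of the first simplex to $0$, and all other vertices to $1$. Each necklace $T$ in $Z$ has exactly one bead that maps onto $\Delta^1$, and this bead lies in the first simplex. Form $T^+$ by inserting into this bead a vertex mapping to $k$, placed between the vertices over $0$ and those over $1$. Form $T^-\subseteq T^+$ by breaking the enlarged bead in two at the new vertex. We obtain natural maps $T\lra T^+\longleftarrow T^-$, the second of which is wide. Both constructions preserve the necklaces in each $Z_i$, and $T^-$ always lies in $Z_1$. For a local presheaf $G$, the maps $G(T^-)\simeq G(T^+)\lra G(T)$ therefore define a homotopy inverse to the restriction
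\[ \Map(h_Z,G)=\lim_{T\in h_Z}G(T)\lra\lim_{T\in h'}G(T)=\Map(h',G). \]

(ii) Let $X^{(m)}$ be the simplicial set over $B$ that represents $K\mapsto M(K,X)_m$. By (B), evaluation at a vertex of $\Delta^m$ is a wide trivial fibration $X^{(m)}\lra X$. By (i), each $h_X\lra h_{X^{(m)}}$ is a local equivalence, and hence so is
\[ h_X\lra\colim_{[m]\in\Delta^{\mathrm{op}}}h_{X^{(m)}}\simeq M(-,X)_{s,t}. \]
The target is local by (B), since the spine inclusion of a necklace is inner anodyne.

(iii) Factor $A\lra Y$ as an inner anodyne extension followed by an inner fibration $X\lra Y$. The pullback of $X\lra Y$ to any simplex of $B$ is a wide inner fibration between quasi-categories, which is fully faithful by (i) and (ii). It is an isomorphism on homotopy categories, hence a Joyal fibration, and hence a trivial fibration. So $X\lra Y$ is a trivial fibration, and $A\lra Y$ is a retract of $A\lra X$.
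\end{proof}

An expansion $\delta\rightsquigarrow\gamma$ along $\tau$ determines a necklace $\delta\cup\tau$ with spine $\gamma$. It thus determines a morphism $\delta\lra\delta\cup\tau\simeq\gamma$ of $P$, which we also call an expansion.

\begin{lemma} \label{lempoly}
There are equivalences $|\D(\gamma,e)|\simeq\Map_P(e,\gamma)$ under which the gluing functors correspond to composition with expansions.
\end{lemma}
\begin{proof}
A \emph{chain} is a simplicial subset of some $\Delta^m$ formed by joining dissections end to end. Define a category $\F$ in the same way as $\D(\gamma,e)$, but using chains and omitting the condition on the base. Put $G=\colim_{D\in\F}h_D$. The path $\gamma$ is an object of $\F$, and we claim that $h_\gamma\lra G$ exhibits $G$ as $L\gamma$.

The spine inclusion $I^m\lra D$ of a chain is inner anodyne, since the cells can be attached one at a time along their spines. The functor $D\mapsto I^m$ is right adjoint to the inclusion of the full subcategory of $\F$ on the spines, and this subcategory has $\gamma$ as a terminal object. Right adjoints are cofinal, so $h_\gamma\lra G$ is a local equivalence by Lemma \ref{lemL}(i).

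To see that $G$ is local, let $T$ be a necklace with vertices $0,\dots,k$ and spine $I$. The space $G(T)$ is the nerve of the category of pairs $(D,w)$ with $D\in\F$ and $w\in h_D(T)$. Let $D^i$ be the full simplicial subset of $D$ on the vertices from $w(i-1)$ to $w(i)$. These two vertices lie in a common cell, so $D^i$ is a point or a dissection. Replacing $D$ by the chain $w(T)\cup\bigcup_iD^i$ is a coreflection onto the full subcategory $\G(T)$ of pairs for which this chain is all of $D$. The map $G(T)\lra G(I)$ is represented by the functor $\G(T)\lra\G(I)$ that sends $D$ to $\bigcup_iD^i$, and this functor is fully faithful. Its image contains the full subcategory $\G'$ of pairs with $w$ injective, since for these we can glue on $T$ along $I$.

By Quillen's Theorem A, it now suffices to show that $\G'/(D,w)$ is weakly contractible for each $(D,w)\in\G(I)$. This category is the product over $i$ of the categories of dissections equipped with a morphism to $D^i$ that is surjective on vertices. If $D^i$ is a dissection, the $i$th factor has a terminal object. If $D^i$ is a point, the factor reflects onto the category of simplices $\Delta^m$, $m\geq1$, and surjections. This is the opposite of the category of non-empty finite ordinals and injections, which is weakly contractible. The claim follows.

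A chain contains the edge $0m$ if and only if it is a dissection, so $G(e)=|\D(\gamma,e)|$. Finally, gluing on $\tau$ defines a functor from the category $\F$ for $\delta$ to that for $\gamma$, with natural inclusions $D\lra D\cup\tau$. The induced map $L\delta\lra L\gamma$ is the gluing functor at $e$. It sends the identity of $\delta$ to the inclusion $\delta\lra\delta\cup\tau$, so by the Yoneda lemma it is composition with the expansion.
\end{proof}

Let $E\subseteq P$ be the full subcategory on the edges from $x$ to $y$. For a presheaf $F$ on $P$, let $|F|_E$ be the colimit of its restriction to $E$, and put $R(T)=|LT|_E$. Note that $R(e)$ is contractible for each edge $e$. If $E$ is an $\infty$-groupoid, then $F(e)$ is the fibre of $|F|_E\lra E$ over $e$.

\begin{lemma} \label{lemR}
A simplicial set $B$ is coherent if and only if the following hold for all $x,y$:
\begin{enumerate}[font=\normalfont, label=(\arabic*)]
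\item $E$ is an $\infty$-groupoid;
\item each $R(T)$ is empty or simply connected;
\item if $\delta\rightsquigarrow\gamma$ is an expansion and $R(\gamma)$ is non-empty, then $R(\delta)$ is non-empty.
\end{enumerate}
In that case $R(T)$ is non-empty exactly on the union $P'$ of the components of $P$ that contain an edge, and $|F|_E\lra|F|$ is $2$-connected for every presheaf $F$ on $P'$. The same statements hold for strong coherence, with ``contractible'' in place of ``simply connected'' and ``an equivalence'' in place of ``$2$-connected''.
\end{lemma}
\begin{proof}
Every morphism of $P$ is a composite of equivalences, expansions, and retractions of expansions. Indeed, consider a morphism of necklaces $S\lra T$, and replace $S$ by its spine. The surjection onto its image is a composite of maps that collapse one edge, and each of these is a retraction of an expansion along a degenerate $2$-simplex. The image is then carried to the spine of $T$ by successive expansions inside $T$.

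Suppose that $B$ is coherent. By Lemma \ref{lempoly}, each functor $\Map_P(e,-)$ then sends all morphisms to $1$-connected maps. The Yoneda lemma in $\ho(E)$ gives (1). On taking colimits over $E$, we see that $R$ also sends all morphisms to $1$-connected maps, which gives (3) and the statement about $P'$. If $R(T)$ is non-empty, there is a morphism $e\lra T$ from an edge, and the $1$-connected map $R(e)\lra R(T)$ gives (2).

Conversely, (2) and (3) imply that $R(\delta)\lra R(\gamma)$ is $1$-connected for each expansion. By (1), so are the maps on fibres over $E$, and these are the gluing functors.

Finally, $F$ is a colimit of representables $LT$ with $T\in P'$, so $|F|_E\lra|F|$ is a colimit of the $2$-connected maps $R(T)\lra *$. The proof for strong coherence is the same.
\end{proof}

\section{The counterexamples} \label{secex}
We construct counterexamples by attaching cells to presheaves on $P$, so we must first realise such attachments by simplicial sets over $B$. A \emph{cut} of a necklace $T$ is a surjection $T\lra\Delta^1$. Exactly one bead, the \emph{crossing bead}, maps onto $\Delta^1$. Let $T^\partial\subseteq T$ be the preimage of $\partial\Delta^1$, and put
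\[ T\otimes K=(T\times K)\cup_{T^\partial\times K}T^\partial. \]
If $T$ lies over $B$, then so does $T\otimes K$, by the projection to $T$.

\begin{lemma} \label{lemtensor}
For finite $K$ there is an equivalence $K\times LT\simeq L(T\otimes K)$, natural in $K$ and in the cut necklace $T$. If $X\lra B$ is an inner fibration, then the map $K\times LT\lra LX$ induced by a bipointed morphism $T\otimes K\lra X$ over $B$ is adjoint to the corresponding map $K\lra M(T,X)_{s,t}$.
\end{lemma}
\begin{proof}
Choose functorial inner anodyne extensions $A\lra A^{\mathrm f}$ to inner fibrations over $B$. The quotient map gives $K\lra M(T,(T\otimes K)^{\mathrm f})$. By Lemma \ref{lemL}, this defines a natural map $K\times LT\lra L(T\otimes K)$ with the stated property.

An element of $h_{T\otimes K}(S)$ is an element of $h_T(S)$ together with a morphism from the crossing bead of $S$ to $K$. Hence $K\mapsto h_{T\otimes K}$ preserves strict colimits and monomorphisms. By induction over the simplices of $K$, it suffices to show that $L$ inverts the inclusion $T\lra T\otimes\Delta^m$ given by the vertex $0$.

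This inclusion is a pushout of $\beta\lra\beta\otimes\Delta^m$, where $\beta$ is the crossing bead. By (B), applied over $\Delta^0$ to $\beta^\partial\lra\beta$, the latter has the left lifting property with respect to inner fibrations between quasi-categories. So it is a wide trivial cofibration. Factor $\beta\otimes\Delta^m\lra\beta$ as an inner anodyne extension $\beta\otimes\Delta^m\lra Q$ followed by an inner fibration. As $Q$ is a quasi-category, $\beta\lra Q$ is inner anodyne too. Thus both $T$ and $T\otimes\Delta^m$ have inner anodyne inclusions into $T\cup_\beta Q$, and Lemma \ref{lemL}(i) applies.
\end{proof}

Call $(A,s,t)$ \emph{admissible} if there is a morphism $A\lra\Delta^2$ whose fibres $A^-$ over $0$ and $A^+$ over $2$ are inner anodyne extensions of $\{s\}$ and $\{t\}$ respectively. Every bipointed simplicial subset of $T\otimes K$ is admissible. An inner anodyne extension of an admissible object is admissible, since an inner horn inclusion over $\Delta^2$ pulls back over $0$ or $2$ either to itself or to an isomorphism.

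To \emph{attach an $r$-cell} ($r\geq1$) to a presheaf $F$ along a map $S^{r-1}\lra F(e)$, where $e$ is an edge, is to push out along $S^{r-1}\times Le\lra Le$. This attaches one $r$-cell to each of the spaces $|F|_E$ and $|F|$.

\begin{lemma} \label{lemcell}
Let $(X,s,t)$ be an admissible inner fibration over $B$, and let $F'$ be obtained from $LX$ by attaching an $r$-cell. Then $LX\lra F'$ is induced by a monomorphism $X\lra X'$ to an admissible inner fibration over $B$. It can be chosen to be bijective on simplices of dimension less than $r$, and to induce weak homotopy equivalences $N_X(s',t')\lra N_{X'}(s',t')$ for all $(s',t')\neq(s,t)$.
\end{lemma}
\begin{proof}
By Lemma \ref{lemL}(ii), the attaching map is represented by a morphism $e\otimes\partial\Delta^r\lra X$. Let $A$ be obtained by gluing $e\otimes\Delta^r$ along it. Each simplex of $A$ not in $X$ runs from $s$ to $t$ and has dimension at least $r$. So $A$ is admissible. Moreover, a necklace in $A$ that does not lie in $X$ consists of one such bead, preceded by beads in $X^-$ and followed by beads in $X^+$. Hence $N_A(s',t')=N_X(s',t')$ for $(s',t')\neq(s,t)$, and $h_X\lra h_A$ is a pushout of the inclusion
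\[ h_{X^-\vee(e\otimes\partial\Delta^r)\vee X^+}\lra h_{X^-\vee(e\otimes\Delta^r)\vee X^+}. \]
By Lemmas \ref{lemL}(i) and \ref{lemtensor}, this inclusion localises to $\partial\Delta^r\times Le\lra\Delta^r\times Le$. Thus $LA\simeq F'$.

Now obtain $X'$ from $A$ by the small object argument over $B$, using only the inner horns $\Lambda^n_k$ with $n>r$. This adds no simplices of dimension less than $r$. The inner horns with $n\leq r$ land in $X$, where they already have fillers.
\end{proof}

\begin{lemma} \label{lemcounter}
Let $q\geq2$. If $B$ is not coherent, then there is a wide trivial cofibration between inner fibrations over $B$ which is bijective on simplices of dimension less than $q$, and which $L$ does not invert.
\end{lemma}
\begin{proof}
Suppose that there is none; we verify the conditions of Lemma \ref{lemR}. Call a presheaf \emph{realisable} if it is of the form $LA$ with $A$ admissible. By Lemma \ref{lemcell}, realisable presheaves are closed under attaching cells, and our supposition implies the following.
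\begin{itemize}
\item[$(*)$] If $F$ is realisable, $F'$ is obtained from $F$ by attaching a $q$-cell and then a $(q+1)$-cell, and $|F|\lra|F'|$ is an equivalence, then $F\lra F'$ is an equivalence.
\end{itemize}

To prove (1), let $\phi\colon e\lra e'$ be a morphism of $E$, and take $F=Le'$. Attach a $q$-cell along the constant map at the identity of $e'$, to obtain $S^q\times Le'$. Then attach a $(q+1)$-cell at $e$ along $S^q\times\{\phi\}$, to obtain $F'$. Both $|F|$ and $|F'|$ are contractible. Let $U$ be the identity component of $\Map_P(e',e')$. If $\phi$ has no section in $\ho(E)$, then the second attachment does not meet the component $S^q\times U$ of $S^q\times Le'(e')$. But $U\lra S^q\times U$ is not an equivalence, which contradicts $(*)$. So every morphism of $\ho(E)$ has a section, and (1) follows.

We next prove the following statement.
\begin{itemize}
\item[$(**)$] If $F$ is realisable, then $|F|_E\lra|F|$ is injective on all fundamental groups.
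\end{itemize}
We may take the base point $p$ to lie in some $F(e)$. Suppose that $g\neq1$ is an element of $\Gamma=\pi_1(|F|_E,p)$ which becomes trivial in $|F|$. Attach a $q$-cell along the constant map at $p$, to obtain $F_1$. Then $|F_1|_E=|F|_E\vee S^q$ and $|F_1|=|F|\vee S^q$. Let $\iota\in\pi_q|F_1|_E$ be the class of the new sphere. By (1), the image of $\pi_qF_1(e)$ in $\pi_q|F_1|_E$ is the kernel of the map to $\pi_qE$. This kernel is a $\Gamma$-submodule containing $\iota$, so it contains $2\iota-g\iota$. Attach a $(q+1)$-cell along a lift of this class to $F_1(e)$, to obtain $F'$.

In $|F_1|$ the attaching class becomes $\iota$, so the two cells cancel and $|F|\lra|F'|$ is an equivalence. On the other hand, the $q$th relative homology group of the universal covers of the relevant components of $(|F'|_E,|F|_E)$ is
\[ \mathbb Z\Gamma/\mathbb Z\Gamma(2-g)\cong\mathbb Z\Gamma\otimes_{\mathbb Z\langle g\rangle}\mathbb Z\langle g\rangle/(2-g). \]
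Here $\mathbb Z\langle g\rangle/(2-g)$ is $\mathbb Z[\frac12]$ if $g$ has infinite order, and $\mathbb Z/(2^d-1)$ if $g$ has order $d\geq2$. Since $\mathbb Z\Gamma$ is free over $\mathbb Z\langle g\rangle$, the homology group is non-zero. This contradicts $(*)$, and proves $(**)$.

To prove (2), apply $(**)$ to $LT$. Since $|LT|$ is contractible, each component of $R(T)$ is simply connected. Suppose that there are two components, and choose a point $p\in LT(e)$ in one of them. The presheaf $S^1\times LT$ is realisable by Lemma \ref{lemtensor}. Attach a $2$-cell along $S^1\times\{p\}$, to obtain $F$. Then $|F|$ is contractible, while $|F|_E$ contains the product of $S^1$ with the other component as a summand. This contradicts $(**)$.

To prove (3), let $\delta\rightsquigarrow\gamma$ be an expansion along $\tau$, and cut $T=\delta\cup\tau$ between the first two vertices of $\tau$. Put
\[ A=(T\otimes\partial\Delta^2)\cup(\delta\otimes\Delta^2)\subseteq T\otimes\Delta^2. \]
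A necklace in $T$ whose crossing bead lies in $\delta$ lies entirely in $\delta$. So $h_A$ is the union of $h_{T\otimes\partial\Delta^2}$ and $h_{\delta\otimes\Delta^2}$ along $h_{\delta\otimes\partial\Delta^2}$, and Lemma \ref{lemtensor} gives
\[ LA\simeq(S^1\times L\gamma)\sqcup_{S^1\times L\delta}L\delta. \]
Hence $|LA|$ is contractible. If $R(\delta)$ is empty, then $|LA|_E\simeq S^1\times R(\gamma)$, and $(**)$ forces $R(\gamma)$ to be empty.
\end{proof}

\section{The classification} \label{secclass}
The converse to Lemma \ref{lemcounter} rests on the following gain in connectivity.

\begin{lemma} \label{lemgain}
Let $B$ be coherent, and let $F\lra G$ be a map of presheaves on $P$ such that $|F|\lra|G|$ is an equivalence. If $F(T)\lra G(T)$ is $k$-connected for all $T$, where $k\geq-1$, then $F(e)\lra G(e)$ is $(k+2)$-connected for all edges $e$.
\end{lemma}
\begin{proof}
We may restrict to $P'$. By Lemma \ref{lemR}, the maps $|F|_E\lra|F|$ and $|G|_E\lra|G|$ are equivalences on fundamental groupoids, and hence so is $|F|_E\lra|G|_E$.

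Put $Q=|F|\sqcup_{|F|_E}|G|_E$. We have the coend formulas $|F|_E=\int^TF(T)\times R(T)$ and $|F|=\int^TF(T)\times *$, and likewise for $G$. So $Q\lra|G|$ is a colimit of pushout-products of the $k$-connected maps $F(T)\lra G(T)$ with the $2$-connected maps $R(S)\lra *$. It is therefore $(k+3)$-connected. Since $|F|\simeq|G|$, we obtain
\[ H_i(|G|_E,|F|_E)\cong H_i(Q,|F|)\cong H_{i+1}(|G|,Q)=0 \qquad (i\leq k+2), \]
with coefficients in any local system on $|G|$. Every local system on $|G|_E$ comes from $|G|$. By the Hurewicz theorem applied to universal covers, $|F|_E\lra|G|_E$ is $(k+2)$-connected. The result follows on taking fibres over $e\in E$.
\end{proof}

\begin{theorem} \label{thm}
For a simplicial set $B$, the following are equivalent.
\begin{enumerate}[font=\normalfont, label=(\alph*)]
\item $B$ is coherent.
\item For every inner fibration $Y\lra B$, each wide trivial cofibration with codomain $Y$ is inner anodyne.
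\item Every inner fibration with codomain $B$ has the right lifting property with respect to all wide trivial cofibrations.
\item For every inner fibration $Y\lra B$, each inner fibration $X\lra Y$ which is an isofibration on homotopy categories is a Joyal fibration.
\end{enumerate}
If $B$ is not coherent, then for every $n$ there is a counterexample to \textup{(b)} which is an isomorphism on $n$-skeleta.
\end{theorem}
\begin{proof}
(a)$\Rightarrow$(b). Let $A\lra Y$ be a wide trivial cofibration, and factor it as an inner anodyne extension followed by an inner fibration $X\lra Y$. Suppose that $L_{s,t}X(e)\lra L_{s,t}Y(e)$ is $k$-connected for all $s$, $t$, and $e$; this is so for $k=-1$. If a necklace $T$ has spine $(e_1,\dots,e_n)$, then by Lemma \ref{lemL}(ii) and (B) we have
\[ L_{s,t}X(T)\simeq\coprod_{s=v_0,v_1,\dots,v_n=t}\ \prod_{i=1}^nL_{v_{i-1},v_i}X(e_i), \]
where $v_i$ ranges over the vertices above the $i$th vertex of $T$. The same formula holds for $Y$, which has the same vertices. So $LX(T)\lra LY(T)$ is $k$-connected for all $T$. Also $|LX|\simeq|LY|$, because $X\lra Y$ is a wide weak categorical equivalence. By Lemma \ref{lemgain} we may replace $k$ by $k+2$. By induction, all the maps $LX(e)\lra LY(e)$ are equivalences, and (b) follows from Lemma \ref{lemL}(i) and (iii).

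(b)$\Rightarrow$(c). Given a wide trivial cofibration $A\lra A'$ over $B$, choose an inner anodyne extension $A'\lra Y$ to an inner fibration over $B$. Then $A\lra Y$ is inner anodyne. So any morphism from $A$ to an inner fibration over $B$ extends to $Y$, and hence to $A'$.

(c)$\Rightarrow$(a). Let $u\colon X\lra Y$ be a wide trivial cofibration between inner fibrations over $B$. By (c), it has a retraction $r$ over $B$. Factor $r$ as a wide monomorphism $v$ followed by a wide trivial fibration. Then $v$ is a wide trivial cofibration, so it too has a retraction over $B$. By Lemma \ref{lemL}(i), the split epimorphism $Lr$ is also a split monomorphism. Hence $Lr$ and $Lu$ are equivalences, and $B$ is coherent by Lemma \ref{lemcounter}.

(b)$\Rightarrow$(d). Condition (b) passes from $B$ to $Y$, and hence so do (a) and (c). We may therefore assume that $Y=B$. Factor $X\lra B$ as a trivial cofibration $X\lra Z$ followed by a Joyal fibration. It suffices to find a retraction $Z\lra X$ over $B$.

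Let $z$ be a vertex of $Z$ over $y$, and let $e$ be the degenerate edge at $y$. Since $\ho(X)\lra\ho(Z)$ is an equivalence and $\ho(X)\lra\ho(B)$ is an isofibration, there is a vertex $s$ of $X$ and an isomorphism $\phi\colon s\lra z$ in $\ho(Z)$ over the identity of $y$. Apply Lemma \ref{lemR} to $L_{s,z}Z$ and to the terminal presheaf. It shows that $\phi\in\pi_0|L_{s,z}Z|$ comes from a component of $|L_{s,z}Z|_E$ lying over the component of $e$. So $\phi$ is represented by a point of $M(e,Z)_{s,z}$, that is, by an edge $f$ in the fibre of $Z$ over $y$. As $f$ is invertible in $\ho(Z)$, the pushout $Z\lra Z\cup_{\Delta^1}J$ along $f$ is a wide trivial cofibration over $B$. By (c), $f$ extends to a morphism from $J$ to that fibre.

Choose such a morphism for each $z$, taking it to be constant if $z\in X$. Let $Z'\subseteq Z$ be the full simplicial subset on the vertices of $X$. By (A), our choices extend to a homotopy $Z\times J\lra Z$ over $B$ which is the identity at one end and is constant on $Z'$. The other end lands in $Z'$, so $Z'$ is a $J$-deformation retract of $Z$ over $B$. Hence $X\lra Z'$ is a wide trivial cofibration, and it has a retraction over $B$ by (c).

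(d)$\Rightarrow$(b). Factor a wide trivial cofibration $A\lra Y$ as an inner anodyne extension followed by an inner fibration $X\lra Y$. The latter is a wide weak categorical equivalence, and so is an isomorphism on homotopy categories. By (d) it is a trivial fibration, so $A\lra Y$ is a retract of $A\lra X$.

The last assertion follows from Lemmas \ref{lemcounter} and \ref{lemL}(i).
\end{proof}

\begin{theorem} \label{thmext}
A simplicial set $B$ is strongly coherent if and only if every inner fibration with codomain $B$ is a pullback of an inner fibration between quasi-categories.
\end{theorem}
\begin{proof}
We begin with two observations. First, if $B$ is strongly coherent and $X\lra B$ is an inner fibration, then Lemma \ref{lemR} shows that $LX(e)$ is the fibre over $e$ of
\begin{equation} \label{eqfib} \tag{$\dagger$}
|N_X(s,t)|\lra|N_B(x,y)|.
\end{equation}
The comparison map to this fibre is natural in the inner fibration $X\lra B$, since it comes from the inclusion of $M(e,X)_{s,t}$ into $\colim_TM(T,X)_{s,t}$.

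Second, every quasi-category $C$ is strongly coherent. Indeed, for an expansion in $C$, the inclusion $\delta\lra\delta\cup\tau$ is weakly categorically equivalent to a face inclusion of simplices. So the induced functor between inner fibrant replacements over $C$ is fully faithful. By (B), the gluing map $L\delta(e)\lra L\gamma(e)$ is obtained from an equivalence of their hom-spaces by taking fibres over the hom-space of $C$.

Now let $B$ be strongly coherent, and let $X\lra B$ be an inner fibration. Choose an inner anodyne extension $B\lra C$ to a quasi-category. Factor $X\lra C$ as an inner anodyne extension $X\lra X'$ followed by an inner fibration, and put $Y=B\times_CX'$. The maps \eqref{eqfib} for $X\lra B$ and for $X'\lra C$ are equivalent. So $LX(e)\lra LX'(e)\simeq LY(e)$ is an equivalence for every edge $e$ of $B$, and $X\lra Y$ is inner anodyne by Lemma \ref{lemL}(iii). It follows that $X$ is a strong $J$-deformation retract of $Y$ over $B$.

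We finish by adapting the proof of Voevodsky's equivalence extension property \cite[\S3.4]{kl}. Let $X''$ be the largest simplicial subset of $X'$ with $X''\cap Y=X$. Extend the deformation so that it is constant on $X''$. By (A), it extends further to a homotopy $X'\times J\lra X'$ over $C$ that starts at the identity. The other end fixes $X''$ and carries $Y$ into $X$, so it is a retraction onto $X''$ over $C$. Thus $X''\lra C$ is an inner fibration whose pullback to $B$ is $X$.

Conversely, suppose that every inner fibration over $B$ is such a pullback. Quasi-categories satisfy condition (c) of Theorem \ref{thm}, so $B$ does too, and $B$ is coherent. By Lemma \ref{lemR}, it remains to show that any non-empty $R=R(T)$ is contractible. Attach a $1$-cell to $LT$ along the constant map at a point of some $LT(e)$. By Lemma \ref{lemcell}, the result is $LX$ for an inner fibration $X\lra B$, and $|LX|_E\simeq R\vee S^1$. Write $X=B\times_CX'$, with $X'\lra C$ an inner fibration between quasi-categories. Comparing fibres over $E$ and using our two observations, we find that
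\[ R\vee S^1\simeq E\times_{|P_C|}|LX'|. \]

The inclusion of $R$ becomes null in $|LX'|$, since it factors through $|LT|\simeq *$. The inclusion of $S^1$ becomes null in $E$, since it factors through $LX(e)$. In a pullback of pointed spaces, the product of the fibres of the two projections maps to the pullback, extending the inclusions of both fibres. Hence $R\vee S^1\lra R\times S^1$ has a homotopy retraction. As $R$ is simply connected, $\pi_1$ must then act trivially on the higher homotopy groups of $R\vee S^1$. But if $\pi_qR$ were the first non-zero homotopy group of $R$, then $\pi_q(R\vee S^1)$ would be the induced module $\mathbb Z[\pi_1S^1]\otimes\pi_qR$. So $R$ is contractible.
\end{proof}

\begin{corollary} \label{corfib}
Suppose that every isomorphism of $\ho(B)$ is an identity. Then every inner fibration with codomain $B$ is a Joyal fibration if and only if $B$ is coherent.
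\end{corollary}
\begin{proof}
Every functor to $\ho(B)$ is an isofibration, so sufficiency follows from condition (d) of Theorem \ref{thm}. Necessity follows from condition (c).
\end{proof}

For $n\geq2$, the dissections of $\Delta^n$, ordered by inclusion, are the faces of Stasheff's associahedron \cite{stasheff}, a polytope of dimension $n-2$. The image of a dissection under a surjection $[m]\lra[n]$, $n\geq1$, is again a dissection. Suppose that $B$ is a simplicial subset of the nerve of a poset, and that $\gamma$ is a path of length $n$ in $B$. Let $K(\gamma)$ be the subcomplex of the associahedron consisting of those dissections of $\Delta^n$ to which $\gamma$ extends as a morphism to $B$. (For $n=1$ it is a point.)

\begin{corollary} \label{corposet}
Let $B$ be a simplicial subset of the nerve of a poset. Then $B$ is coherent (resp.\ strongly coherent) if and only if $K(\gamma)$ is simply connected (resp.\ contractible) for every strictly increasing path $\gamma$ that represents the same morphism of $\ho(B)$ as an edge. In particular:
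\begin{enumerate}[font=\normalfont, label=(\roman*)]
\item every inner fibration over $\partial\Delta^n$ is a Joyal fibration if and only if $n\neq3,4$;
\item every inner fibration over an inner horn $\Lambda^n_k$ is a Joyal fibration if and only if $n\neq3,4,5$;
\item over each of these simplicial sets with $n\geq3$, some inner fibration is not a pullback of an inner fibration between quasi-categories.
\end{enumerate}
\end{corollary}
\begin{proof}
Simplices of $B$ are determined by their vertices, so $(D,\pi,f)\mapsto\pi(D)$ is a reflection of $\D(\gamma,e)$ onto the face poset of $K(\gamma)$. Hence $E$ is empty or contractible, and $R(\gamma)\simeq K(\gamma)$. By Lemma \ref{lemR}, the criterion holds if it is imposed on all paths, strictly increasing or not.

For a constant path, $K(\gamma)$ is the whole associahedron. If $\gamma'$ is obtained from $\gamma$ by doubling a vertex $v$, then collapsing the new side defines a map of posets $K(\gamma')\lra K(\gamma)$. Suppose that $D\in K(\gamma)$ has cells $c_1,\dots,c_r$ at $v$, listed in order around $v$. The dissections that map into $D$ form a union of $r$ faces, the $i$th being obtained by inserting the new side into $c_i$. Consecutive faces meet in a face, and the other pairs are disjoint, so the union is contractible. Thus $K(\gamma')\simeq K(\gamma)$ by Quillen's Theorem A, and strictly increasing paths suffice.

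For $n\leq2$, the criterion is immediate for $\partial\Delta^n$ and $\Lambda^2_1$. For $n\geq3$, the homotopy categories of $\partial\Delta^n$ and $\Lambda^n_k$ are both $[n]$. In $\partial\Delta^n$, the spine has $K\simeq S^{n-3}$. In $\Lambda^n_k$, the path omitting only $k$ has $K\simeq S^{n-4}$, where $S^{-1}=\emptyset$. The spine of $\Lambda^n_k$ gives the boundary of the associahedron with one open facet removed, which is contractible. Every other strictly increasing path gives a whole associahedron. Now apply Corollary \ref{corfib} and Theorem \ref{thmext}.
\end{proof}

\begin{corollary} \label{corskel}
Whether $B$ satisfies the conditions of Theorem \ref{thm} depends only on its $4$-skeleton, and is not determined by its $3$-skeleton.
\end{corollary}
\begin{proof}
Let $\D'\subseteq\D(\gamma,e)$ be the full subcategory on the dissections of dimension at most $4$. These subcategories depend only on the $4$-skeleton, and are preserved by the gluing functors. For any object $D$ of $\D(\gamma,e)$, taking images reflects $\D'/D$ onto the poset of dissections of dimension at most $4$ contained in $D$. This is the face poset of a subcomplex of the face $D$ of the associahedron. It contains the $2$-skeleton of that face, and so is simply connected. Hence $|\D'|\simeq\colim_D|\D'/D|\lra|\D(\gamma,e)|$ is $2$-connected, which proves the first statement. For the second, compare $\partial\Delta^4$ with $\Delta^4$.
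\end{proof}

Recall that $B$ is \emph{$2$-Segal} \cite{dk} if every morphism to $B$ from a dissection $D\subseteq\Delta^m$ extends uniquely to $\Delta^m$.

\begin{corollary} \label{corsegal}
A $2$-Segal simplicial set is coherent if and only if its simplices are determined by their spines, and it is then strongly coherent.
\end{corollary}
\begin{proof}
In a $2$-Segal set, a simplex with a degenerate spine edge is the corresponding degeneracy of a unique simplex \cite{unital}. So each component of $\D(\gamma,e)$ has a terminal object, and these objects are the simplices with spine $\gamma$ and long edge $e$. Thus $E$ is discrete, and $R(\gamma)$ is equivalent to the set of simplices with spine $\gamma$. Condition (2) of Lemma \ref{lemR} says that this set has at most one element. When that holds, condition (3) follows by taking an inner face of the simplex.
\end{proof}

\begin{remark}
By Theorem \ref{thm}, the coherent simplicial sets form the largest class of codomains for which Joyal's question has a positive answer, among those classes which, like the quasi-categories, contain the domain of an inner fibration whenever they contain its codomain. The theorem does not classify individual codomains, for which the answer can be positive for trivial reasons. For instance, $\partial\Delta^3$ is not coherent, but every trivial cofibration into it is an isomorphism, since its proper simplicial subsets have $H_2=0$.
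\end{remark}

\end{document}
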